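# Floer-theoretic entropy of products of Dehn twists: the constructions of Penner, Fathi and Thurston for arbitrary Lagrangian spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kwon proved that Penner-type products of Dehn twists along an $A_k$-configuration have positive Floer-theoretic entropy. We remove the hypothesis on the configuration and show that the rank of fixed point Floer homology equals the trace of Penner's matrix, up to an error linear in the word length. We also prove a Fathi-type theorem for arbitrary exact symplectomorphisms, and compute the entropy of every word in two arbitrary Dehn twists.

## 1. Introduction

Let $(W,\lambda)$ be a Liouville domain of dimension $2n\ge4$, and let $\operatorname{Symp}(W)$ be the group of exact symplectomorphisms supported in its interior. A *sphere* is a parametrised Lagrangian sphere $L$ in the interior, and $\tau_L$ is its Dehn twist. Floer groups are ungraded, with coefficients in $\mathbb F_2$. Write $hf(X,Y)$ and $hf(\phi)$ for the dimensions of Lagrangian and fixed point Floer homology. The *Floer-theoretic entropy* is
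$$h_{\rm Fl}(\phi)=\limsup_{k\to\infty}\tfrac1k\log^+hf(\phi^k).$$

### Known results

- Kim and Kwon [KK] proved $h_{\rm Fl}>0$ for Penner-type words in an $A_k$-configuration, $k\ge2$. They reduce to a surface by a Smith inequality, using involutions of the $A_k$ Milnor fibre. They also proved $h_{\rm top}\ge h_{\rm Fl}$.
- Lee [Le] proved that $h_{\rm Fl}$ is at most the categorical entropy on graded Weinstein manifolds. The categorical entropy of Penner-type maps of tree plumbings was computed in [BCJKL]. Lee deduced that the lower bound of [KK] for Penner-type maps is sharp.
- Gong, Wang and Xue [GWX1, GWX2] bounded the topological entropy of twist words from below, for $A_k$-configurations and tree plumbings of $T^*S^2$. They also computed Lagrangian Floer growth for certain Penner words in ADE configurations on K3 surfaces.
- For two non-isomorphic spheres with $hf\ge2$, Keating [Ke] proved that the twists generate a free group. Barbacovi and Kim [BK] studied the categorical entropy of the product of two spherical twists.

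Lagrangian Floer growth does not by itself give a lower bound for $h_{\rm Fl}$; see [Le] for a closed example with zero $h_{\rm Fl}$ and positive categorical entropy.

### New results

Write $X\cong Y$ for isomorphism in the Fukaya category. For spheres put
$$i(X,Y)=\begin{cases}0&X\cong Y,\\ hf(X,Y)&\text{otherwise.}\end{cases}$$
We say that $X$ and $Y$ *cross* if $i(X,Y)>0$. This is automatic if $hf(X,Y)\notin\{0,2\}$.

Let $\mathcal S=\mathcal A\sqcup\mathcal B$ be a finite family of spheres. Assume that $HF(C,D)=0$ whenever $C,D$ are distinct members of $\mathcal A$, or distinct members of $\mathcal B$. For example, each of the two families may consist of disjoint spheres. **Nothing is assumed about how $\mathcal A$ meets $\mathcal B$.**

Let $\Omega=(i(C,D))_{C,D\in\mathcal S}$, and let $E_C$ be the diagonal matrix unit at $C$. Put
$$g_C=\begin{cases}\tau_C&C\in\mathcal A,\\ \tau_C^{-1}&C\in\mathcal B,\end{cases}\qquad Q_C=I+\Omega E_C.$$
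For a word $w=C_1\cdots C_N$ put $\phi_w=g_{C_1}\cdots g_{C_N}$ and $M_w=Q_{C_1}\cdots Q_{C_N}$, as in Penner's construction [P]. Write $\operatorname{rad}$ for the spectral radius.

**Theorem A.** *There is a constant $\Gamma=\Gamma(W,\mathcal S)$ such that the following hold for every nonempty word $w$.*

1. *$i(C,\phi_wD)=(M_w\Omega)_{CD}$ for all $C,D\in\mathcal S$.*
2. *$|hf(\phi_w)-\operatorname{tr}M_w|\le\Gamma|w|$.*
3. *$h_{\rm Fl}(\phi_w)=\log\operatorname{rad}M_w$. This is positive if and only if two letters of $w$ cross, and it is then at least $\log\frac{3+\sqrt5}2$.*
4. *If the crossing graph of $\mathcal S$ is connected, $|\mathcal S|\ge2$, and every letter occurs in $w$, then $hf(\phi_w^k)\sim(\operatorname{rad}M_w)^k$.*

In dimensions at least four, the main theorem of [KK] is the positivity statement in (3) for an $A_k$-configuration. Theorem A allows cycles and arbitrary intersections. It needs no plumbing neighbourhood, grading or Weinstein structure.

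The next theorem is an analogue of a theorem of Fathi for surfaces [F]. Here $\psi$ need not be a product of twists.

**Theorem B.** *Let $\psi\in\operatorname{Symp}(W)$ and let $L$ be a sphere.*

1. *Suppose that $L$ crosses $\psi^pL$ for some $p\ge1$, and take the least such $p$. Then $h_{\rm Fl}(\tau_L^m\psi)>0$ for all $m$ outside a set of twelve consecutive integers. More precisely, there is $m_0\in\mathbb Z+\frac12$ such that, for $|m-m_0|>6$,*
$$h_{\rm Fl}(\tau_L^m\psi)\ge\tfrac1p\log\Big(hf(L,\psi^pL)\big(|m-m_0|-\tfrac72\big)\Big).$$
2. *If there is no such $p$, then $h_{\rm Fl}(\tau_L^m\psi)=h_{\rm Fl}(\psi)$ for all $m$.*

The third theorem is the analogue of Thurston's construction [T] for two curves. There is no condition on the signs of the twists.

**Theorem C.** *Let $A,B$ be crossing spheres and $h=hf(A,B)$. For $w$ in the free group on $a,b$, define $\phi_w$ by $a\mapsto\tau_A$, $b\mapsto\tau_B$. Define a representation $R$ by*
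$$R(a)=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad R(b)=\begin{pmatrix}1&0\\-h&1\end{pmatrix}.$$
*Then $h_{\rm Fl}(\phi_w)=\log\operatorname{rad}R(w)$.*

For $h=1$, the map $\tau_A^m\tau_B$ therefore has zero entropy for $0\le m\le4$. So the optimal constant in Theorem B lies between five and twelve. We do not determine it.

**Corollary D.** *Suppose that $4\mid\dim W$ and that $W$ contains two crossing spheres. Then the smoothly trivial subgroup of $\pi_0\operatorname{Symp}(W)$ contains a free group of infinite rank in which every nontrivial element has positive Floer-theoretic entropy.*

We control Lagrangian Floer ranks by combining the twist triangle with Poincaré duality, building on ideas of Keating [Ke]. Vanishing of products was also used to obtain rank recurrences in [GWX2]. To pass to fixed point Floer homology, we use the Cardy relation in place of the Smith inequality.

## 2. Input from Floer theory

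Write $[X,Y]=HF(X,Y)$, and write the product as composition. These are morphism spaces in the triangulated category of twisted complexes over the Fukaya category [S3]. In the ungraded version, used in [Ke], the shift is the identity. The group $\operatorname{Symp}(W)$ acts on spheres and on the spaces $[X,Y]$, preserving composition. The number $hf(\phi)$ is invariant under isotopy and conjugation.

We use five known facts.

**(F1) Spheres** [Ke]. For a sphere $X$ we have $[X,X]=\mathbb F_2[\epsilon]/\epsilon^2$, and the $A_\infty$-algebra $CF(X,X)$ is formal. In particular, spheres are indecomposable. If a composite $X\to Y\to X$ between spheres is invertible, then $X\cong Y$.

**(F2) Duality** [S3]. There are linear maps $\int:[X,X]\to\mathbb F_2$ such that $\int gf=\int fg$ is a perfect pairing between $[X,Y]$ and $[Y,X]$.

**(F3) The twist triangle** [S2; S3, §17; Ke]. There is an exact triangle
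$$[L,Y]\otimes L\xrightarrow{\rm ev}Y\xrightarrow{\eta_Y}\tau_LY\longrightarrow[L,Y]\otimes L.$$
Here $\eta$ is Seidel's natural transformation, defined by counting sections of the Lefschetz fibration with vanishing cycle $L$. Thus $\tau_L(f)\eta_X=\eta_Yf$ for $f\in[X,Y]$.

It follows that the isomorphism class of $\tau_L^{\pm1}Y$ depends only on those of $L$ and $Y$. Also, $\tau_LY\cong Y$ if $Y$ does not cross $L$.

**(F4) The fixed point triangle** [S1, Theorem 4.2]; see also [WW, MW]. The groups $HF(\phi\tau_L)$, $HF(\phi)$ and $HF(\phi L,L)$ form an exact triangle. We use only that each of the three dimensions is at most the sum of the other two.

**(F5) The Cardy relation** [S4]. For $x\in[K,\phi K]$ and $z\in[\phi L,L]$ put
$$\langle x,z\rangle_\phi=\operatorname{tr}\big([K,L]\to[K,L],\ y\mapsto z\,\phi(y)\,x\big).$$
This number equals the pairing of the open–closed images of $x$ and $z$, one of which lies in $HF(\phi)$ and the other in its dual.

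For finite families $\mathbf K,\mathbf L$ of spheres, let $t_\phi(\mathbf K,\mathbf L)$ be the rank of $\langle\,,\rangle_\phi$ on $\bigoplus_{K\in\mathbf K}[K,\phi K]\times\bigoplus_{L\in\mathbf L}[\phi L,L]$. Then
$$t_\phi(\mathbf K,\mathbf L)\le hf(\phi).\tag{2.1}$$

We recall the origin of (F5). One counts sections of the flat $W$-bundle with monodromy $\phi$ over an annulus with one puncture on each boundary circle. The boundary conditions are $K,L$ and the inputs are $x,z$. Stretching along the core circle gives the pairing. Stretching along two arcs gives two triangles, and hence the trace. Exactness excludes bubbling. Near $\partial W$ the Hamiltonian term can be taken to be $H\,dt$ with $dt$ closed, so (2.1) holds for either sign of the small boundary slope.

**Reversal.** Replacing $\lambda$ by $-\lambda$ reverses all arrows and exchanges $\tau_L$ with $\tau_L^{-1}$. It preserves $i$, and exchanges the two arguments of $t_\phi$.

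## 3. Powers of one twist

Fix a sphere $L$ and put $\tau=\tau_L$. For spheres $X,Y$, composition gives maps
$$\mu_L(X,Y):[L,Y]\otimes[X,L]\to[X,Y],\qquad \rho_L(X,Y):[X,Y]\to\operatorname{Hom}([L,X],[L,Y]).$$
Let $r_L(X,Y)$ be the rank of $\mu_L(X,Y)$. We drop the subscript $L$ when it is clear. By (F2), $\rho(X,Y)$ is the transpose of $\mu(Y,X)$, so its rank is $r(Y,X)$.

Put $c=hf(X,L)\,hf(L,Y)$. By (F3),
$$hf(X,\tau Y)=hf(X,Y)+c-2r(X,Y).\tag{3.1}$$
Adding the same identity for the pair $(\tau Y,X)$ gives
$$r(X,Y)+r(\tau Y,X)=c.\tag{3.2}$$
In particular,
$$\rho(X,Y)\text{ is onto}\iff r(\tau X,Y)=0.\tag{3.3}$$
For the map $\eta_*:[X,Y]\to[X,\tau Y]$, exactness and (3.2) give
$$\eta_*\text{ is injective}\iff r(X,Y)=0,\qquad \eta_*\text{ is onto}\iff r(\tau Y,X)=0.\tag{3.4}$$

**Lemma 3.1.** *Let $X,Y$ cross $L$, and put $h=hf(L,X)$.*

*(a) The image of $\mu(X,X)$ is $\mathbb F_2\epsilon$. Every $f\in[X,X]$ with $\rho(f)\ne0$ is invertible.*

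*(b) If $r(X,Y)=0$ and $X\not\cong\tau Y$, then $r(X,\tau Y)=0$.*

*(c) For $m\ge1$ we have $r(X,\tau^mX)=0$ and $i(X,\tau^mX)=mh^2$.*

*(d) If $h=1$ and $Z=\tau_LX$, then $\tau_XZ\cong L$ and $\tau_ZL\cong X$.*

*Proof.* (a) No composite $X\to L\to X$ is invertible, so the image lies in $\mathbb F_2\epsilon$. Hence the unital algebra map $\rho(X,X)$ has rank exactly one, and its kernel is $\mathbb F_2\epsilon$.

(b) By (3.3), $\rho(X,\tau Y)$ is onto. If $r(X,\tau Y)\ne0$, there is $g:\tau Y\to X$ with $\rho(g)\neq0$. Choose $f:X\to\tau Y$ with $\rho(gf)\ne0$. Then $X\cong\tau Y$ by (a).

(c) By (a), (3.1) and (3.2), we have $hf(X,\tau X)=h^2$, and the image of $\rho(X,\tau X)$ has codimension one.

Suppose $h\ge2$. If $g:\tau X\to X$ has $\rho(g)\ne0$, then $\{T:\rho(g)T=0\}$ has codimension at least $h$. So $\rho(gf)\ne0$ for some $f:X\to\tau X$, and $X\cong\tau X$. This is impossible because $h^2\ne2$. Thus $r(X,\tau X)=0$.

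Suppose $h=1$. We first show that $hf(X,\tau^mX)$ is unbounded. By (F1), choose a minimal strictly unital model for the subcategory on $L,X$ in which $\mathfrak m_k(\epsilon_L,\dots,\epsilon_L)=0$ for all $k$. Let $f$ span $[L,X]$, and write $\mathfrak m_{k+1}(f,\epsilon_L,\dots,\epsilon_L)=\alpha_kf$. The $A_\infty$-relations say that $(\sum\alpha_kt^k)^2=0$, so all $\alpha_k$ vanish. The same holds for the generator of $[X,L]$.

Consider the twisted complex
$$T_m=(L\xrightarrow{\epsilon}\cdots\xrightarrow{\epsilon}L\xrightarrow{f}X)$$
with $m$ copies of $L$. In $\hom(L,T_m)$, the differential sends the identity of each copy of $L$ to the arrow leaving that copy, and kills the other generators. So for $m\ge1$, the space $[L,T_m]$ is spanned by $\epsilon$ mapping to the first copy. By (F3) and induction, $T_m\cong\tau^mX$. The complex $\hom(X,T_m)$ has a two-dimensional subcomplex whose quotient has dimension $m$ and zero differential. Hence $hf(X,\tau^mX)\ge m-2$.

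Since $h=1$, the set $S=\{m\ge0:\rho(\tau^mX,X)\ne0\}$ is closed under addition. By (3.1), passing from $m$ to $m+1$ changes $hf(X,\tau^mX)$ by $-1$ if $m\in S$, and by $+1$ otherwise. If $S$ contained $1$ or $2$, it would contain all even $m\ge0$, and these ranks would be bounded. So $r(X,\tau X)=r(X,\tau^2X)=0$.

In both cases we continue by induction. If $r(X,\tau^jX)=0$ for $1\le j\le m$, then $hf(X,\tau^{m+1}X)=(m+1)h^2$. In the remaining range of $m$ this exceeds $2$, so (b) gives $r(X,\tau^{m+1}X)=0$. Finally, $r(X,\tau^mX)=0$ implies $X\not\cong\tau^mX$ by (a).

(d) In the triangle $L\to X\to Z\to L$, all three morphism spaces are one-dimensional. All three arrows are nonzero, because spheres are indecomposable. Rotate the triangle and apply (F3). ∎

**Definition.** For spheres $X,L,Y$, write $X\le_LY$ if
$$i(X,\tau_L^mY)=i(X,Y)+m\,i(X,L)\,i(L,Y)\qquad\text{for all }m\ge0.$$
We do not claim that this relation is transitive. It depends only on isomorphism classes and is invariant under $\operatorname{Symp}(W)$. Reversal turns it into $Y\le_LX$.

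**Lemma 3.2.**

*(a) If some two of $X,L,Y$ do not cross, then $X\le_LY$.*

*(b) If $X,Y$ cross $L$ and $X\not\cong Y$, the following are equivalent:*

- *(α) $X\le_LY$;*
- *(β) $r(X,Y)=0$ and $X\not\cong\tau Y$;*
- *(γ) $r(X,\tau^mY)=0$ for all $m\ge0$.*

*Consequently, $X\le_LY$ implies $r_L(X,Y)=0$ whenever $X,L,Y$ are pairwise non-isomorphic.*

*(c) The relation is cyclic: $X\le_LY\iff L\le_YX\iff Y\le_XL$.*

*(d) If $X\le_LY$, and either $L'=L$ or $[L,L']=0$, then $X\le_L\tau_{L'}Y$.*

*Proof.* (b) Condition (α) gives $i(X,\tau Y)=hf(X,Y)+c>0$, so (β) follows from (3.1).

Assume (β). If $X\cong\tau^mY$ with $m\ge2$, then (3.2) and Lemma 3.1(c) give $r(X,Y)=c-r(Y,\tau^{m-1}Y)=c\ne0$. So this never happens, and Lemma 3.1(b) gives (γ) by induction.

Assume (γ). Then $X\not\cong\tau^mY$ for all $m\ge0$ by Lemma 3.1(a), and (3.1) gives (α).

(a) If $X$ or $Y$ does not cross $L$, then $\tau$ fixes its isomorphism class, and the claim is clear. Suppose both cross $L$. If $X\cong Y$, use Lemma 3.1(c). If $[X,Y]=0$, then (β) holds, because $[\tau Y,Y]\ne0$.

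(c) It suffices to prove that $X\le_LY$ implies $L\le_YX$. By (a), assume that the spheres cross pairwise. By (F2), both $r_L(X,Y)=0$ and $r_Y(L,X)=0$ say that $\int$ vanishes on all composites $X\to L\to Y\to X$.

It remains to exclude $L\cong\tau_YX$. In that case $0=r_Y(\tau_YX,X)=hf(X,Y)^2-1$. Lemma 3.1(d) then gives $X\cong\tau_LY$, contradicting (β).

(d) The case $L'=L$ is immediate from the definition. Let $[L,L']=0$, so that $\tau_{L'}L\cong L$ and the two twists commute on isomorphism classes. By (a), assume that $X,Y$ cross $L$. We may also assume that $Y$ crosses $L'$.

Put $Y_m=\tau^mY$, and let $\eta'$ be the natural transformation of $\tau_{L'}$. By (F3), $\eta'_*:[L,Y_m]\to[L,\tau_{L'}Y_m]$ is bijective. Therefore
$$\operatorname{im}\mu_L(X,\tau_{L'}Y_m)=\eta'_*\operatorname{im}\mu_L(X,Y_m).$$
By (b) and Lemma 3.1(c), this is zero for $m\ge0$, except possibly when $m=0$ and $X\cong Y$. In that case $\operatorname{im}\mu_L(Y,Y)=\mathbb F_2\epsilon=\operatorname{im}\mu_{L'}(Y,Y)$, which $\eta'_*$ kills. So (γ) holds for $(X,\tau_{L'}Y)$, and this implies (α). ∎

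## 4. Lower bounds from the Cardy relation

**Lemma 4.1.** *Let $\phi\in\operatorname{Symp}(W)$.*

*(a) The rank $t_\phi(\mathbf K,\mathbf L)$ is unchanged if a member $L$ of $\mathbf L$ is replaced by $\phi L$.*

*(b) Suppose that $\rho_L(\phi^{-1}K,K)$ is onto for every $K\in\mathbf K$. Then $t_\phi(\mathbf K,L)$ is the dimension of the span of the morphisms $L\to\phi L$ that factor through a member of $\mathbf K$.*

*(c) For all spheres $K,L$,*
$$2\,hf(\phi)\ge hf(L,\phi L)-hf(\tau_K^{-1}L,\phi L)+hf(K,\phi K)-hf(K,\phi\tau_L^{-1}K).$$

*Proof.* (a) Consider the maps $y\mapsto\phi(y)x$ from $[K,L]$ to $[K,\phi L]$, and $y\mapsto zy$ in the opposite direction. Their two composites have traces $\langle x,z\rangle_\phi$ and $\langle x,\phi(z)\rangle_\phi$. These are therefore equal.

For the rest, let $y_j$ and $y_j^\vee$ be dual bases of $[K,L]$ and $[L,K]$. Then
$$\langle x,z\rangle_\phi=\int z\,\kappa_K(x),\qquad \kappa_K(x)=\sum_j\phi(y_j)\,x\,y_j^\vee\in[L,\phi L].$$
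So $t_\phi(\mathbf K,L)=\dim\sum_K\operatorname{im}\kappa_K$. We have $\kappa_K=\mu_K(L,\phi L)\circ\delta$, where
$$\delta(x)=\sum_j\phi(y_j)x\otimes y_j^\vee\in[K,\phi L]\otimes[L,K].$$
By (F2), $\ker\delta$ is the annihilator of $\operatorname{im}\mu_{\phi L}(\phi K,K)$. Hence $\delta$ has rank $r_L(K,\phi^{-1}K)$.

Under the hypothesis of (b), this rank is $hf(K,\phi L)\,hf(L,K)$. So $\delta$ is onto, which proves (b). In general,
$$hf(\phi)\ge\operatorname{rank}\kappa_K\ge r_K(L,\phi L)+r_L(K,\phi^{-1}K)-hf(K,\phi L)\,hf(L,K).$$
Expressing both ranks by (3.1) gives (c). ∎

## 5. Proof of Theorem A

### Part (1)

Call a sphere $Z$ *positive* if $B\le_AZ$ for all $A\in\mathcal A$ and $B\in\mathcal B$. By Lemma 3.2(c), this is equivalent to $Z\le_BA$ for all such $A,B$. Members of $\mathcal S$ are positive by Lemma 3.2(a).

Each $g_C$ preserves positivity. For $C\in\mathcal A$ this is Lemma 3.2(d). For $C\in\mathcal B$, the same lemma gives $Z\le_B\tau_CA$, and applying $\tau_C^{-1}$ gives $\tau_C^{-1}Z\le_BA$.

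For positive $Z$ and $C,D\in\mathcal S$ we have
$$i(D,g_CZ)=i(D,Z)+\Omega_{DC}\,i(C,Z).$$
If $C,D$ lie in the same family, this holds because $g_C^{-1}D\cong D$. Otherwise it is the case $m=1$ of positivity. Thus $g_C$ acts on the vector $(i(D,Z))_D$ by $Q_C$, which proves (1).

We record two consequences. First, $Q_C^m=I+m\Omega E_C$. Applying (1) to the words $uA^mv$ and $uB^mv$ gives
$$\phi_u^{-1}C\le_A\phi_vD,\qquad \phi_vD\le_B\phi_u^{-1}C\tag{5.1}$$
for all words $u,v$, all $C,D\in\mathcal S$, and all $A\in\mathcal A$, $B\in\mathcal B$. Second:

$(*)$ *If no letter of $u$ crosses $D$, then $\phi_uD\cong D$. Otherwise $\phi_uD$ is not isomorphic to any member of $\mathcal S$.*

Indeed, if a letter $C$ of $u$ crosses $D$, then $M_u\ge Q_C$ entrywise. By (1), $\phi_uD$ crosses both $C$ and $D$. No member of $\mathcal S$ crosses spheres from both families.

### Part (2): reduction to a periodic word

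Put $\Delta(w)=\operatorname{tr}M_w-hf(\phi_w)$. Suppose that $w'=uCv$ is obtained from $w=uv$ by inserting one letter. By (1),
$$\operatorname{tr}M_{w'}-\operatorname{tr}M_w=(M_{vu}\Omega)_{CC}=i(C,\phi_{vu}C).\tag{5.2}$$
By (F4) and conjugation invariance, $|hf(\phi_{w'})-hf(\phi_w)|\le i(C,\phi_{vu}C)+2$. Hence
$$\Delta(w')\ge\Delta(w)-2.\tag{5.3}$$
This gives $\Delta(w)\ge\Delta(\emptyset)-2|w|$, which is one half of (2).

If $C$ crosses no member of $\mathcal S$, the same estimates give $|\Delta(w')-\Delta(w)|\le2$. We may therefore discard such spheres, which changes traces only by a constant. If no sphere remains, we are done. Otherwise every member of $\mathcal S$ crosses another one. The members are then pairwise non-isomorphic, since $A\cong B$ would force $A$ to cross nothing.

Let $\nu=|\mathcal S|$. Let $C_1C_2\cdots$ be an infinite word of period $\nu$ that contains every letter, and let $w_N$ be its prefix of length $N$. Every word $w$ is a subsequence of $w_{\nu|w|}$. By (5.3), it suffices to prove
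$$\Delta(w_N)\le O(N).\tag{5.4}$$

### Part (2): the periodic word

Put $\phi_N=\phi_{w_N}$ and $X_j=\phi_{j-1}C_j=\phi_jC_j$.

The $X_j$ are pairwise non-isomorphic. Suppose $X_j\cong X_k$ with $j<k$. Then $\phi_uC_k\cong C_j$ for $u=C_j\cdots C_{k-1}$. By $(*)$, $C_k=C_j$ and no letter of $u$ crosses $C_k$. But $C_k=C_j$ forces $u$ to contain every letter, a contradiction.

For $N\ge\nu$ define
$$\mathbf K_N=(X_j:\nu<j\le N,\ C_j\in\mathcal B),\qquad \mathbf L_N=(X_j:\nu<j\le N,\ C_j\in\mathcal A).$$
Put $t_N=t_{\phi_N}(\mathbf K_N,\mathbf L_N)$ and $\gamma=\max_Chf(C,\phi_\nu C)$. We claim that
$$t_{N+1}\ge t_N+hf(C_{N+1},\phi_NC_{N+1})-\gamma.\tag{5.5}$$
Summing (5.5), and using (5.2) and (2.1), gives (5.4).

Reversal exchanges $\mathcal A$ with $\mathcal B$ and preserves every term of (5.5). So assume that $C_{N+1}=A\in\mathcal A$. Put $\psi=\phi_N$ and $\phi=\psi\tau_A$. Then $\mathbf K_{N+1}=\mathbf K_N$. By Lemma 4.1(a), we may replace the new member $X_{N+1}=\phi A$ of $\mathbf L_{N+1}$ by $A$.

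For $\nu<j\le N$ we have
$$r_A(\psi^{-1}X_j,X_j)=0.\tag{5.6}$$
To see this, note that $\psi^{-1}X_j=\phi_u^{-1}C_j$ with $u=C_j\cdots C_N$. So $\psi^{-1}X_j\le_AX_j$ by (5.1). Since $w_{j-1}$ contains every letter, $(*)$ gives $X_j\not\cong A$ and $X_j\not\cong\psi^{-1}X_j$. Also $\psi^{-1}X_j\not\cong A$, because $X_j\not\cong X_{N+1}$. Now Lemma 3.2(b) gives (5.6).

*Step 1: $t_{N+1}\ge t_N+t_\phi(\mathbf K_N,A)$.*

Let $\eta$ be the natural transformation of $\tau_A$. For $x\in[K,\psi K]$ and $z\in[\phi L,L]$, naturality gives
$$\langle\psi(\eta_K)x,\ z\rangle_\phi=\langle x,\ z\,\psi(\eta_L)\rangle_\psi.$$
For $L\in\mathbf L_N$, the map $z\mapsto z\,\psi(\eta_L)$ is onto $[\psi L,L]$, because its transpose is injective by (3.4) and (5.6). For $L=A$ this map is zero: $\eta_A=0$, since the identity of $A$ factors through the evaluation map.

Thus the span of the elements $\psi(\eta_K)x$, for $K\in\mathbf K_N$, pairs with rank $t_N$ against the summands indexed by $\mathbf L_N$. It pairs to zero against $[\phi A,A]$. The form is block triangular, and Step 1 follows.

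*Step 2: $t_\phi(\mathbf K_N,A)\ge hf(A,\psi A)-\gamma$.*

For $\nu\le k\le N$ put $Z_k=\phi_kA$. Let $I_k\subset[A,Z_k]$ be the span of the morphisms that factor through a member of $\mathbf K_k$. By (5.6) and (3.3), $\rho_A(\phi^{-1}K,K)$ is onto for each $K\in\mathbf K_N$. So $t_\phi(\mathbf K_N,A)=\dim I_N$ by Lemma 4.1(b).

We have $\operatorname{codim}I_\nu\le\gamma$. It remains to show that $\operatorname{codim}I_k\le\operatorname{codim}I_{k-1}$ for $k>\nu$.

If $C_k\in\mathcal A$, then $Z_k\cong Z_{k-1}$, and this is clear. Let $C_k=B\in\mathcal B$. Then $Z_{k-1}=\tau_{X_k}Z_k$, and we have the morphism $\eta:Z_k\to Z_{k-1}$ of this twist. For $X_j\in\mathbf K_{k-1}$ and $u=C_j\cdots C_{k-1}$,
$$r_{X_k}(Z_{k-1},X_j)=r_B(A,\phi_u^{-1}C_j)=0.$$
The last equality follows from (5.1) and Lemma 3.2(b). The three spheres are pairwise non-isomorphic because $A\not\cong B$, $X_j\not\cong X_k$, and $\phi_uA\not\cong C_j$ by $(*)$.

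By (3.4), every morphism $X_j\to Z_{k-1}$ therefore lifts to $Z_k$. So $I_{k-1}\subset\eta_*I_k$. By (F3), the kernel of $\eta_*:[A,Z_k]\to[A,Z_{k-1}]$ is spanned by morphisms factoring through $X_k$, so it lies in $I_k$. Hence $\eta_*^{-1}(I_{k-1})\subset I_k$, which gives the inequality of codimensions.

This proves (5.5), and with it (2).

### Parts (3) and (4)

The matrix $M_w$ is nonnegative with positive diagonal. Its irreducible diagonal blocks are therefore primitive, and $(\operatorname{tr}M_w^k)^{1/k}\to\operatorname{rad}M_w\ge1$. Applying (2) to $w^k$ gives the entropy formula.

If no two letters of $w$ cross, then $E_C\Omega E_D=0$ for all its letters $C,D$, and $M_w$ is unipotent. If $C$ precedes $D$ in $w$ and they cross, then $M_w\ge Q_CQ_D$. The principal $\{C,D\}$-submatrix of $Q_CQ_D$ has determinant $1$ and trace $2+\Omega_{CD}^2\ge3$. This proves (3).

In (4) we have $M_w\ge I+\Omega$, so $M_w$ is primitive with spectral radius greater than one. Apply (2) and the Perron–Frobenius theorem. ∎

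## 6. Twisting numbers and the proof of Theorem B

For spheres $X,Y$ crossing $L$, define
$$\theta_L(X,Y)=\sup\{e\in\mathbb Z:\ \rho_L(\tau_L^jX,Y)\text{ is onto for all }j\le e\}.$$
This plays the role of the relative twisting of two curves about a third. Part (e) below is an analogue of Behrstock's inequality [Be].

**Lemma 6.1.** *Let $X,Y,Z$ cross $L$, and write $\theta=\theta_L$, $\tau=\tau_L$.*

*(a) $\theta(X,\tau^mY)=\theta(\tau^{-m}X,Y)=\theta(X,Y)+m$, and $\theta(X,X)=-2$.*

*(b) If $\theta(X,Y)\ge e\ge0$, then $hf(X,Y)\ge(e+1)\,hf(X,L)\,hf(L,Y)$.*

*(c) $\theta$ is finite, and $\theta(X,Y)+\theta(Y,X)\ge-5$.*

*(d) $\theta(X,Z)\ge\theta(X,Y)+\theta(Y,Z)$.*

*(e) If $hf(L,Y)\ge hf(X,Y)+2$, then $\theta(X,Y)\ge-2$ and $\theta(Y,X)\ge-2$.*

*Proof.* (a) The first statement is clear. By (3.2) and Lemma 3.1, $\rho(X,\tau^sX)$ is zero for $s<0$, has corank one for $s=1$, and is onto for $s\ge2$. This gives the second.

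(b) By (3.3) and (3.1), for $0\le j\le e$ we have
$$hf(\tau^jX,Y)=hf(\tau^{j+1}X,Y)+hf(X,L)\,hf(L,Y).$$
Sum over $j$.

(c) By (b), there are $j,k$ such that $\rho(\tau^jX,Y)$ and $\rho(\tau^kY,X)$ are not onto. For any such $j,k$, (3.3) shows that $\rho(Y,\tau^{j+1}X)$ and $\rho(X,\tau^{k+1}Y)$ are nonzero. Since $\rho(Y,\tau^2Y)$ is onto, some composite
$$X\to\tau^{k+1}Y\to\tau^{k+3}Y\to\tau^{j+k+4}X$$
has nonzero image under $\rho$. Hence $j+k+4\ge0$. It follows that $\theta$ is finite and that $\theta(X,Y)+\theta(Y,X)\ge-6$.

If equality held, we could take $j+k+4=0$. Lemma 3.1(a) would give $X\cong\tau^{k+1}Y$, and the sum would be $-4$ by (a). So the sum is at least $-5$.

(d) Since $[L,Y]\ne0$, every linear map $[L,X]\to[L,Z]$ is a sum of maps factoring through $[L,Y]$. So if $\rho(X,Y)$ and $\rho(Y,Z)$ are onto, then $\rho(X,Z)$ is onto. Apply this to $\tau^{j+\theta(X,Y)}X$, $\tau^jY$ and $Z$, for $j\le\theta(Y,Z)$.

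(e) Suppose $\theta(X,Y)\le-3$. By (3.3), there are $s\ge1$ and $g:Y\to\tau^{-s}X$ with $\rho(g)\ne0$. The map $T\mapsto T\rho(g)$ on $\operatorname{Hom}([L,\tau^{-s}X],[L,X])$ has rank at least $hf(L,X)$. The image of $\rho(\tau^{-s}X,X)$ has codimension at most one. Hence $hf(Y,X)\ge hf(L,X)-1$.

Precomposing $\tau^s(g)$ with morphisms $Y\to\tau^sY$ gives $hf(Y,X)\ge hf(L,Y)-1$ in the same way. This pair of inequalities is symmetric in $X,Y$, so it also follows from $\theta(Y,X)\le-3$. ∎

Put $d_L(X,Y)=\max(\theta_L(X,Y),\theta_L(Y,X))$.

**Lemma 6.2.** *Let $k\ge2$ and $e\ge4$. Let $X_0,\dots,X_k$ be spheres such that consecutive ones cross. Suppose that $d_{X_j}(X_{j-1},X_{j+1})$ is at least $e$ for $0<j<k-1$, and at least $e-2$ for $j=k-1$. Then $X_k$ crosses $X_0$,*
$$hf(X_0,X_k)\ge(e-1)\,hf(X_0,X_1)\,hf(X_1,X_k),$$
*and both $\theta_{X_0}(X_1,X_k)$ and $\theta_{X_0}(X_k,X_1)$ are at least $-2$.*

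*Proof.* We use induction on $k$. First, $X_k$ crosses $X_1$ and $d_{X_1}(X_0,X_k)\ge e-2$. For $k=2$ this is assumed. For $k>2$ it follows from the statement for $X_1,\dots,X_k$ and Lemma 6.1(d).

Lemma 6.1(b) now gives the displayed inequality. In particular $hf(X_0,X_k)\ge hf(X_1,X_k)+2\ge3$. So $X_k$ crosses $X_0$, and Lemma 6.1(e) applies. ∎

*Proof of Theorem B.* (1) Put $\Phi=(\tau_L^m\psi)^p$ and $X_j=\Phi^jL$. For $0<|j|<p$ the sphere $\psi^jL$ does not cross $L$. Hence $X_1\cong\tau_L^m\psi^pL$ and $X_{-1}\cong\psi^{-p}L$. Consecutive $X_j$ therefore cross, with Floer rank $c=hf(L,\psi^pL)$.

Put $m_0=-\theta_L(\psi^{-p}L,\psi^pL)-\frac52$. By Lemma 6.1(a) and (c),
$$e:=d_L(X_{-1},X_1)\ge|m-m_0|-\tfrac52.$$
If $|m-m_0|>6$, then $e\ge4$. By (3.3), reversal exchanges the two arguments of $\theta_L$. Our lower bound will be a bound on a Cardy rank, so we may assume that $e=\theta_L(X_{-1},X_1)$.

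Fix $k\ge2$. By equivariance, $d_{X_j}(X_{j-1},X_{j+1})=e$ for all $j$. Lemma 6.2 gives
$$hf(L,\Phi^kL)\ge c^k(e-1)^{k-1},\qquad\theta_L(X_1,X_k)\ge-2.$$
Put $K=\tau_L^2X_{-1}$. Then $\theta_L(K,X_1)=e-2$, so $\theta_L(K,X_k)\ge0$. Thus $\rho_L(K,\Phi^kL)$ is onto, and every morphism $L\to\Phi^kL$ factors through $K$.

Next apply Lemma 6.2 to the sequence $X_0,X_{-1},\dots,X_{-k},\Phi^{-k}K$. Its last twisting number is $d_L(X_1,K)\ge e-2$. We obtain $\theta_L(\Phi^{-k}K,X_{-1})\ge-2$, that is, $\theta_L(\Phi^{-k}K,K)\ge0$. By Lemma 4.1(b),
$$hf(\Phi^k)\ge t_{\Phi^k}(K,L)=hf(L,\Phi^kL)\ge c^k(e-1)^{k-1}.$$
This proves (1).

(2) No two of the spheres $\psi^jL$ cross, so the twist about any of them fixes all their isomorphism classes. We have
$$(\tau_L^m\psi)^k=\tau_L^m\tau_{\psi L}^m\cdots\tau_{\psi^{k-1}L}^m\,\psi^k.$$
Remove the twists one at a time. By (F4), each removal changes $hf$ by at most $hf(L,\psi^kL)\le2$. So $|hf((\tau_L^m\psi)^k)-hf(\psi^k)|\le2k|m|$. ∎

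## 7. Proof of Theorem C

Let $e_A,e_B$ be the standard basis of $\mathbb R^2$, and put $\omega=h\det$. To $X=\phi_uD$, with $D\in\{A,B\}$, attach the vector $v_X=R(u)e_D$. Under $R$, the twist $\tau_X$ corresponds to $v\mapsto v+\omega(v_X,v)v_X$.

For $h\ge2$ we use ping-pong in the slope $\xi=x/y$ of a vector $(x,y)$. Put
$$J_a=[h-1,\infty],\qquad J_{a^{-1}}=-J_a,\qquad J_{b^{-1}}=[0,\tfrac1{h-1}],\qquad J_b=-J_{b^{-1}}.$$
A letter $g$ maps $J_{g'}$ into $J_g$ whenever $g'\ne g^{-1}$.

**Proposition 7.1.** *For all such spheres, $i(X,Y)=|\omega(v_X,v_Y)|$.*

*Proof.* By equivariance, it suffices to show that for $Z=\phi_wD$ with $v_Z=(x,y)$,
$$i(A,Z)=h|y|,\qquad i(B,Z)=h|x|.\tag{7.1}$$

*The case $h=1$.* Lemma 3.1(d) gives $\tau_A\tau_BA\cong B$ and $\tau_B\tau_AB\cong A$. So the action on isomorphism classes factors through the braid group $B_3$. Moreover $aba$ exchanges $A$ and $B$, so the centre fixes both.

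Now $R$ identifies $B_3$ modulo its centre with $PSL_2(\mathbb Z)$, in which $a$ generates the stabiliser of $\pm e_A$. Hence the isomorphism class of $Z$ depends only on $\pm v_Z$. By Euclid's algorithm, we may take $w$ to be a word in $a,b^{-1}$, or a word in $a^{-1},b$. Then Theorem A(1) gives (7.1).

*The case $h\ge2$.* We may assume that $w$ is reduced and nonempty, and that its last letter is not a twist about $D$. Then $x/y$ lies in the interior of $J_g$, where $g$ is the first letter of $w$.

We prove a stronger statement by induction on $|w|$. If $g=b^{-1}$, it consists of (7.1) together with
$$Z\le_BA,\qquad \dim(S\circ[A,B])\ge\dim S\quad\text{for every subspace }S\subset[B,Z].\tag{7.2}$$
Here $S\circ[A,B]$ is the span of the composites. Reversal and the exchange of $A$ and $B$ generate a group that permutes the four letters simply transitively. For the other values of $g$, we transport the statement by this group. So it suffices to treat $Z=\tau_B^{-1}Z'$, where $v_{Z'}=(x,y')$ and $y=y'+hx$. Clearly $i(B,Z)=i(B,Z')=h|x|>0$.

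Suppose first that $Z'=A$, or that the word for $Z'$ starts with $b^{-1}$ or $a$. Then $xy'\ge0$. Also $Z'\le_BA$; for the letter $a$, the hypothesis reads $B\le_AZ'$, and we use Lemma 3.2(c). This gives (7.1) and $Z\le_BA$. By (3.2), the kernel of $\mu_B(A,Z)$ has dimension $r_B(Z',A)\le1$. So for $S\ne0$ we have $\dim(S\circ[A,B])\ge h\dim S-1\ge\dim S$.

Suppose now that the word for $Z'$ starts with $a^{-1}$. Then $xy'<0$ and $|x|>|y'|$. By the inductive hypothesis,
$$\dim(S'\circ[B,A])\ge\dim S'\quad\text{for every subspace }S'\subset[A,Z'].\tag{7.3}$$
In particular $\rho_B(A,Z')$ is injective, so $r_B(Z',A)=h|y'|$. By (3.1),
$$hf(A,Z)=hf(Z',\tau_BA)=h^2|x|-h|y'|=h|y|.$$
Also $Z\not\cong A$, because $i(B,Z)>h$. This proves (7.1).

Since $hf(B,Z')\ge hf(A,Z')+2$, Lemma 6.1(e) gives $\theta_B(Z',A)\ge-2$. By (3.3), this says that $r_B(Z,\tau_B^mA)=0$ for all $m\ge0$. Hence $Z\le_BA$.

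The remaining inequality is a reflection functor argument for the Kronecker quiver. Choose a basis $(f_j)$ of $[B,Z]$ whose first $s$ elements span $S$. Let $q_j:Z'\to B$ be the components of the last arrow in the triangle
$$[B,Z]\otimes B\to Z\to Z'\to[B,Z]\otimes B.$$
A linear relation among the $q_j$ would make $B$ a retract of $Z$. So they form a basis of $[Z',B]$.

The kernel of $\mu_B(A,Z)$ is the image of the map $f\mapsto\sum_jf_j\otimes q_jf$ on $[A,Z']$. Its intersection with $S\otimes[A,B]$ is the image of
$$S'=\{f\in[A,Z']:q_jf=0\text{ for }j>s\}.$$
By (F2), $S'\circ[B,A]$ lies in the $s$-dimensional annihilator of $\{q_j:j>s\}$. So $\dim S'\le s$ by (7.3). Therefore $\dim(S\circ[A,B])\ge hs-s\ge s$. ∎

*Proof of Theorem C.* Build $w^k$ one letter at a time. By (F4) and Proposition 7.1,
$$hf(\phi_w^k)=O\Big(\sum_{j\le k}\|R(w)^j\|\Big).$$
This gives the upper bound. For the lower bound, assume that $\sigma=\operatorname{rad}R(w)>1$. We are free to conjugate $w$.

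Choose expanding and contracting eigenvectors $v_+,v_-$ with $\omega(v_+,v_-)=1$. Their slopes $\xi_\pm$ are irrational. Write $v_X=X_+v_++X_-v_-$, and put $q_X=X_+X_-$. By Proposition 7.1,
$$\sigma^{-k}hf(X,\phi_w^kY)\to|X_-Y_+|.$$
So Lemma 4.1(c) gives
$$\liminf_k2\sigma^{-k}hf(\phi_w^k)\ge|q_L|-|q_L-\zeta|+|q_K|-|q_K+\zeta|,\qquad\zeta=q_Kq_L-(K_-L_+)^2.$$
Replacing $K$ by $\phi_w^jK$, with $j\to\infty$, preserves $q_K$ and makes $K_-$ tend to zero. If $q_K=\alpha>0$ and $q_L=-\beta<0$, the right side tends to
$$\alpha\beta\big(\min(1,\tfrac2\alpha-1)+\min(1,\tfrac2\beta-1)\big).$$
This is positive when $\frac1\alpha+\frac1\beta>1$.

A direct computation gives $q_A=-h/(\xi_+-\xi_-)$ and $q_B=\xi_+\xi_-q_A$. Taking $\{K,L\}=\{A,B\}$, we obtain the lower bound whenever
$$\xi_+\xi_-<0\quad\text{and}\quad|\xi_+|+|\xi_+|^{-1}+|\xi_-|+|\xi_-|^{-1}>h.\tag{7.4}$$

If $h=1$, then $R$ maps onto $SL_2(\mathbb Z)$. The axis of $R(w)$ crosses an edge of the Farey tessellation, so after conjugation $\xi_+\xi_-<0$. Then (7.4) holds.

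Let $h\ge2$, and take $w$ cyclically reduced, with first letter $g$ and last letter $g'$. Then $\xi_+\in J_g$ and $\xi_-\in J_{g'^{-1}}$. So the sum in (7.4) exceeds $2(h-1)\ge h$. Moreover $\xi_+\xi_-<0$ if $g,g'$ both lie in $\{a,b^{-1}\}$, or both lie in $\{a^{-1},b\}$. A cyclic rotation achieves this unless the letters of $w$ alternate between these two sets. In that case $w$ is conjugate to a power of $ab$, and $\sigma>1$ forces $h\ge3$.

It remains to treat powers of $\chi=(\tau_A\tau_B)^{\pm1}$ for $h\ge3$. Here $\sigma_0=\operatorname{rad}R(ab)>6$. By Proposition 7.1,
$$n_l:=hf(A,\chi^lA)=hf(B,\chi^lB)\sim c_0\sigma_0^l$$
for some $c_0>0$. Build $\chi^k$ one twist at a time. The Lagrangian terms in (F4) have dimensions $n_0,n_1,n_1,\dots,n_{k-1},n_{k-1},n_k$. Using the last triangle for a lower bound and the others for upper bounds, we get
$$hf(\chi^k)\ge n_k-2\sum_{l<k}n_l-hf(\mathrm{id})=c_0\sigma_0^k\Big(1-\frac2{\sigma_0-1}+o(1)\Big).$$
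This gives the lower bound for every power of $\chi$. ∎

*Proof of Corollary D.* When $4\mid\dim W$, the eighth power of a Dehn twist is smoothly trivial; see [KK, §6.2] and the references there. Since $8h>2$, the classical ping-pong argument shows that $R(w)$ is hyperbolic for every $w\in\langle a^8,b^8\rangle$ not conjugate to a power of $a^8$ or $b^8$. This includes every nontrivial element of the commutator subgroup of $\langle a^8,b^8\rangle$, which is free of infinite rank. By Theorem C these elements have positive entropy. In particular, this subgroup injects into $\pi_0\operatorname{Symp}(W)$. ∎
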